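\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\csum}{\mathbin{\#}}

\begin{document}
\title{Noncompact fill-ins via compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the two main theorems of Lee, Lesourd, and Unger on complete or shielded fill-ins with nonnegative scalar curvature: the nonnegativity of the Brown--York mass, including the equality case, and the upper bound for the minimum of the boundary mean curvature.

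We cut the fill-in along one $\mu$-bubble and use the coarea formula to reduce both theorems to the Schoen--Yau theorem for closed manifolds $T^n\csum Z$. For spin fill-ins of arbitrary dimension, a boundary value problem on a compact manifold takes the place of the $\mu$-bubble. No positive mass theorem is needed. We also show that a fill-in with zero Brown--York mass is compact.
\end{abstract}

\tableofcontents

\section{Introduction}

We begin with a classical obstruction for closed manifolds.

\begin{thm}[Schoen--Yau \cite{SY}]\label{geroch}
If $3\le n\le 7$ and $Z^n$ is closed and connected, then $T^n\csum Z$ has no metric of positive scalar curvature.
\end{thm}

Here $Z$ need not be orientable, since the orientation cover of $T^n\csum Z$ again has a torus summand. The aim of this paper is to deduce the results of D.~Lee, M.~Lesourd, and R.~Unger \cite{LLU} on noncompact fill-ins directly from this theorem.

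All manifolds and metrics are smooth, and $n\ge3$. We abbreviate ``nonnegative scalar curvature'' to NNSC. The mean curvature $H$ of a boundary is always taken with respect to the outward normal $\nu$, so that Euclidean balls have $H>0$.

\begin{defn}
An \emph{NNSC fill-in} of a closed, possibly disconnected, Riemannian manifold $(\Sigma^{n-1},\gamma)$ is a connected NNSC manifold $(\Omega^n,g)$ with boundary $(\Sigma,\gamma)$. It is \emph{shielded} if there are open sets with $\Sigma\subset U_2$, $\overline U_2\subset U_1$, and $\overline U_1\subset U_0$, where $\overline U_0$ is a compact domain with smooth nonempty frontier $\partial U_0$, and there are constants $\kappa,\eta>0$ such that
\begin{enumerate}
\item $R\ge\kappa$ on $\overline U_1\setminus U_2$,
\item $H\ge-\eta$ on $\partial U_0$,
\item\label{width} $D_0>\frac{4}{\kappa D_1}-\frac2\eta$, where $D_0=\dist(\partial U_0,U_1)$ and $D_1=\dist(\partial U_1,U_2)$.
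\end{enumerate}
\end{defn}

This is the shield of \cite{LLU}, written with the outward normal. Nothing is lost by requiring $\partial U_0\ne\emptyset$, because otherwise $\Omega$ is compact and hence complete.

\begin{defn}
Suppose a component $\Sigma_i$ of $\Sigma$ embeds isometrically in $\mathbb R^n$ as a strictly convex hypersurface, with mean curvature $H_0$. Its \emph{Brown--York mass} in $\Omega$ is
\[
m_{\mathrm{BY}}(\Sigma_i)=\frac1{(n-1)\omega_{n-1}}\int_{\Sigma_i}(H_0-H).
\]
\end{defn}

Y.~Shi and L.-F.~Tam \cite{ST} proved that this mass is nonnegative for compact fill-ins with $H>0$, and zero only for Euclidean domains. (See \cite{Miao02,EMW} for the non-spin case.) The first main theorem of \cite{LLU} removes the compactness assumption.

\begin{thm}\label{BY}
Let $(\Omega^n,g)$ be a complete or shielded NNSC fill-in of $(\Sigma,\gamma)$ with $H>0$, and suppose that every component $\Sigma_i$ of $\Sigma$ embeds isometrically in $\mathbb R^n$ as a strictly convex hypersurface. Assume that $3\le n\le7$ or that $\Omega$ is spin. Then $m_{\mathrm{BY}}(\Sigma_i)\ge0$ for all $i$.

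If $m_{\mathrm{BY}}(\Sigma_i)=0$ for some $i$, then $\Omega$ is not shielded, and it is Ricci-flat and compact.
\end{thm}

\begin{rk}
Compactness in the equality case is not among the conclusions of \cite{LLU}. Together with the compact rigidity theorem \cite{ST,EMW}, it shows that $\Omega$ is a Euclidean domain, which settles a point left open there. In the shielded case our proof only needs $\overline U_0$ to be spin.
\end{rk}

The second main theorem of \cite{LLU} extends a result of P.~Miao \cite{Miao21} on compact fill-ins.

\begin{thm}\label{minH}
Let $3\le n\le7$. For every closed Riemannian manifold $(\Sigma^{n-1},\gamma)$ there is a constant $\lambda$ such that every complete or shielded NNSC fill-in of $(\Sigma,\gamma)$ satisfies $\min_\Sigma H\le\lambda$.
\end{thm}

The proofs in \cite{LLU} smooth a corner as in \cite{Miao02} and repair the scalar curvature by a global conformal change, estimated in weighted Sobolev spaces. They then invoke the positive mass theorem with arbitrary ends, its shielded version \cite{LUY,LLUd}, and the noncompact form of Theorem~\ref{geroch} due to O.~Chodosh and C.~Li \cite{CL}. A shielded version of the last result has to be proved as well.

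We use none of these. If either inequality fails, then the fill-in can be glued, with a \emph{strict} jump in mean curvature, to a compact NNSC manifold with a torus summand. A strict corner can be smoothed locally by an explicit formula. We then discard everything beyond a $\mu$-bubble. What remains is conformal to a compact mean convex manifold of positive scalar curvature, and its double contradicts Theorem~\ref{geroch}.

Apart from that theorem and standard elliptic theory, we quote the existence of $\mu$-bubbles and two constructions that depend only on the boundary data and are also used in \cite{LLU}: the extensions of Shi--Tam \cite{ST} and of Shi--Wang--Wei \cite{SWW}.

The closest earlier work is that of S.~Chen \cite[Section 2]{Chen}, which adapts a method of Wang and Zhu \cite{WZ}. Chen shows that a complete orientable manifold of positive scalar curvature, $3\le n\le7$, is exhausted by domains conformal to positive scalar curvature with minimal boundary, and doubles them to obtain obstructions. The idea of Section~\ref{cut} is therefore theirs. Their argument obtains a bounded calibrating vector field by duality and integrates by parts against it. We replace this by one use of the coarea formula, and we allow shields.

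Several other ingredients are adapted from the literature. The function $h$ of Section~\ref{prelim} comes from \cite{LUY,LLUd}. Lemma~\ref{corner} is an elementary variant of the gluing results in \cite{GL,BMN,BH}. Closing up a negative mass end to a torus goes back to J.~Lohkamp \cite{Loh}. The cap used for Theorem~\ref{minH} is that of \cite{Miao21,LLU}, and the equality case rests on the usual Ricci deformation, as in \cite{LLU}. The appendix combines the Dirac operators of S.~Cecchini and R.~Zeidler \cite{CZ} with a boundary value argument in the spirit of \cite{HM}. T.-K.~A.~Chow \cite{Chow} has recently applied such operators to other mean curvature inequalities for complete spin fill-ins.

\section{Preliminaries}\label{prelim}

Set $a=\frac{4(n-1)}{n-2}$, and note that $a>4$. The metric $\tilde g=u^{\frac4{n-2}}g$ has
\begin{equation}\label{conf}
\tilde R=u^{-\frac{n+2}{n-2}}(-a\Delta u+Ru),\qquad
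\tilde H=u^{-\frac n{n-2}}\left(\tfrac a2\,\partial_\nu u+Hu\right).
\end{equation}

\subsection{Strict corners}

\begin{lem}\label{corner}
Let $M_+$ and $M_-$ be NNSC manifolds, and let the closed manifold $\Sigma$ be isometrically identified with a union of boundary components of each. Suppose that the two mean curvatures satisfy $H_++H_->0$ on $\Sigma$. Then for all small $\delta>0$, the manifold $M_+\cup_\Sigma M_-$ has a smooth NNSC metric that is unchanged outside the open $\delta$-neighborhood of $\Sigma$ and has $R>0$ inside it.
\end{lem}

\begin{proof}
We glue along normal collars, in which the metrics are $dt^2+\gamma_t^\pm$ for $\pm t\ge0$. Extend both families smoothly past $t=0$ and write $\gamma^+_t-\gamma^-_t=t\beta_t$. Then $\beta$ is smooth and $\tr\beta_0=-2(H_++H_-)$.

Fix a smooth even function $b$ of integral $1$ that is positive on $(-1,1)$, zero elsewhere, and nondecreasing on $(-1,0]$. Define $m$ by $m''(t)=\delta^{-1}b(t/\delta)$ and $m=0$ for $t\le-\delta$. Since $b$ is even, $m(t)-m(-t)=t$. Hence the smooth family $\gamma_t=\gamma_t^-+m(t)\beta_t$ satisfies
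\[
\gamma_t=\gamma^\pm_t+w(t)\beta_t\quad\text{for }\pm t\ge0,\qquad\text{where }w(t)=m(-|t|).
\]
The function $w$ vanishes for $|t|\ge\delta$. On either side of $t=0$ we have $w''=m''$, $|w'|\le\frac12$, and $0\le w\le\delta$. The monotonicity of $b$ also gives $|w'|\le\delta m''$ and $w\le\delta^2m''$.

The scalar curvature of $dt^2+\gamma_t$ is
\[
R=R_{\gamma_t}-\tr\ddot\gamma_t+\tfrac34|\dot\gamma_t|^2-\tfrac14(\tr\dot\gamma_t)^2 .
\]
Comparing it with the scalar curvature $R_\pm$ of $M_\pm$, we find
\[
R-R_\pm=-w''\tr\beta_t+O(w+|w'|)=m''\bigl(2(H_++H_-)+O(\delta)\bigr),
\]
with constants independent of $\delta$. For small $\delta$ this is positive when $|t|<\delta$.
\end{proof}

\subsection{Potentials}

Completeness and shielding enter the inequalities only through the following notion.

\begin{defn}
A \emph{potential} on a compact NNSC manifold $N$ is a smooth function $h\ge0$ such that
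\[
R+h^2-2|\nabla h|>0\ \text{ on }\spt h,\qquad H+h>0\ \text{ on }\partial N.
\]
\end{defn}

In particular, $R+h^2-2|\nabla h|\ge0$ on all of $N$. A potential for $g$ is also a potential for every NNSC metric sufficiently $C^2$-close to $g$.

\begin{lem}\label{potential}
Let $(\Omega,g)$ be an NNSC fill-in of $(\Sigma,\gamma)$ with $H>0$.
\begin{enumerate}
\item If $\Omega$ is shielded, then $N=\overline U_0$ has a potential that vanishes near $\Sigma$.
\item If $\Omega$ is complete, then some compact domain $N\supset\Sigma$ has such a potential, after a conformal change that preserves $\gamma$ and NNSC and changes $H$ by an arbitrarily small amount.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $d=\dist(\cdot,U_2)$. Then $R\ge\kappa$ where $0<d<D_1$, and $d\ge D_0+D_1$ on $\partial U_0$. For small $\ve\ge0$, let $F$ be the continuous function with
\[
F=0\ \text{ on }(-\infty,\ve],\qquad 2F'=\kappa-\ve\ \text{ on }(\ve,D_1),\qquad 2F'=(1-\ve)F^2\ \text{ beyond }D_1,
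\]
where $F=\infty$ after blow-up. When $\ve=0$, we have $1/F(s)=\frac2{\kappa D_1}-\frac{s-D_1}2$ from $s=D_1$ until blow-up, so condition~\eqref{width} of the shield says that $F(D_0+D_1)>\eta$. Fix $\ve>0$ so small that this still holds.

The Lipschitz function $h_0=\min\{F(d),\eta+1\}$ is supported in $\{d\ge\ve\}$ and exceeds $\eta$ on $\partial U_0$. Almost everywhere on $\{d>\ve/2\}$, the quantity $R+h_0^2-2|\nabla h_0|$ is at least $\ve$ if $d<D_1$, and at least $\ve h_0^2$ if $d\ge D_1$. It thus has a positive lower bound there, and a sufficiently fine mollification of $h_0$ is the required potential.

(2) If $\Omega$ is compact, take $N=\Omega$ and $h=0$. Otherwise let $r=\dist(\cdot,\Sigma)$, and define $f$ by $f(0)=0$, $f'(r)=e^{-1/(\delta-r)}$ for $r<\delta$, and $f'(r)=0$ for $r\ge\delta$. If $\delta$ is small, then
\[
\Delta (f(r))=f'(r)\left(\Delta r-(\delta-r)^{-2}\right)<0\quad\text{on }\{r<\delta\}.
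\]
By \eqref{conf}, the conformal factor $u=1+\ve f(r)$ gives a complete NNSC metric with $R>0$ on $\{r<\delta\}$. It preserves $\gamma$ and changes $H$ by $O(\ve)$.

This metric is shielded. Indeed, take $U_2=\{r<\delta/3\}$ and $U_1=\{r<2\delta/3\}$, which determine $\kappa$ and $D_1$. By completeness, there is a relatively compact smooth domain $U_0$ with $D_0>\frac4{\kappa D_1}$, and any large $\eta$ will do. Now apply (1).
\end{proof}

\section{Cutting off the ends}\label{cut}

In this section $3\le n\le7$, $N^n$ is a compact NNSC manifold with a potential $h$, and $\Sigma$ is a nonempty union of components of $\partial N$ near which $h$ vanishes.

We use the standard existence theorem for $\mu$-bubbles; see \cite[Section 5.1]{Gro} and \cite{Rade}. Let $V^n$ be compact, with $n\le 7$ and $\partial V=\partial_-V\sqcup\partial_+V$, both parts being nonempty unions of components. Let $h$ be smooth, with $H>h$ on $\partial_-V$ and $H>-h$ on $\partial_+V$. Then
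\[
\mathcal A(E)=|\partial^*E\cap\Int V|+\int_Eh
\]
attains its minimum among sets of finite perimeter that contain a neighborhood of $\partial_-V$ and avoid a neighborhood of $\partial_+V$, and the minimum is attained by a smooth domain. (Orientability plays no role in the proof.)

\begin{lem}\label{bubble}
There is a compact smooth domain $E\subset N$ containing a neighborhood of $\Sigma$, with $\partial E=\Sigma\sqcup S$ and $S$ possibly empty, such that every $\varphi\in C^\infty(E)$ satisfies
\begin{equation}\label{key}
\int_{E\cap\{h>0\}}\left(4|\nabla\varphi|^2+R\varphi^2\right)+2\int_SH\varphi^2\ge0.
\end{equation}
\end{lem}

\begin{proof}
We treat each component of $N$ separately, discarding those that miss $\Sigma$. So assume $N$ is connected. If $\partial N=\Sigma$, take $E=N$. Otherwise let $E$ minimize $\mathcal A$, with $\partial_-V=\Sigma$ and $\partial_+V=\partial N\setminus\Sigma$. The first variation gives $H=-h$ on $S$.

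Let $\psi\ge0$ be smooth and zero near $\Sigma$. For $s>0$ the set $E\cap\{\psi\le s\}$ is a competitor. So for almost every $s>0$, minimality gives
\[
|S\cap\{\psi>s\}|+\int_{E\cap\{\psi>s\}}h\le|E\cap\{\psi=s\}|.
\]
Integrating in $s$ and using the coarea formula, we obtain
\[
\int_S\psi+\int_Eh\psi\le\int_E|\nabla\psi|.
\]
Now take $\psi=h\varphi^2$. Since $4h|\varphi||\nabla\varphi|\le4|\nabla\varphi|^2+h^2\varphi^2$,
\begin{align*}
2\int_Sh\varphi^2
&\le\int_{E\cap\{h>0\}}\left(4h|\varphi||\nabla\varphi|+(2|\nabla h|-2h^2)\varphi^2\right)\\
&\le\int_{E\cap\{h>0\}}\left(4|\nabla\varphi|^2+(2|\nabla h|-h^2)\varphi^2\right).
\end{align*}
As $2|\nabla h|-h^2\le R$, this proves \eqref{key}.
\end{proof}

\begin{prop}\label{nocap}
Let $P^n$ be a compact connected NNSC manifold whose interior contains a subset diffeomorphic to $T^n$ minus an open ball, and let $\partial P$ be isometrically identified with $\Sigma$. Then $H_N+H_P$ cannot be positive everywhere on $\Sigma$.
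\end{prop}

\begin{proof}
Suppose that it is. Take $E$ from Lemma~\ref{bubble} and glue it to $P$ by Lemma~\ref{corner}, changing the metric only in a collar $C$ that misses $\spt h$ and $S$. Let $M$ be the component containing $P$. It is NNSC, it has $R>0$ on $C$, and $\partial M\subset S$. By \eqref{key},
\[
\int_M\left(a|\nabla\varphi|^2+R\varphi^2\right)+2\int_{\partial M}H\varphi^2\ \ge\ (a-4)\int_M|\nabla\varphi|^2+\int_CR\varphi^2\ >\ 0
\]
for all smooth $\varphi\not\equiv0$. The lowest eigenvalue of the quadratic form on the left is therefore positive. It stays positive when $H$ is replaced by $H-\ve$ for a small $\ve>0$. The first eigenfunction $u>0$ of the modified form satisfies
\[
-a\Delta u+Ru>0\ \text{ in }M,\qquad \tfrac a2\,\partial_\nu u+Hu=\ve u\ \text{ on }\partial M.
\]
By \eqref{conf}, $M$ has a metric with $R>0$ and $H>0$. If $\partial M\neq\emptyset$, glue two copies of $M$ along $\partial M$ by Lemma~\ref{corner}. In either case we have a closed manifold $T^n\csum Z$ of positive scalar curvature, contradicting Theorem~\ref{geroch}.
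\end{proof}

\section{Proofs of main theorems}

It remains to construct the caps $P$. For Theorem~\ref{minH} we use the following.

\begin{thm}[Shi--Wang--Wei {\cite[Theorem 1.1]{SWW}}]\label{ext}
Every metric on the boundary of a compact connected manifold with nonempty boundary is induced by a metric of positive scalar curvature on that manifold.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{minH}]
Let $P$ be the connected sum of $T^n$ and all the components of $\Sigma\times[0,1]$. Give it a metric of positive scalar curvature that induces $\gamma$ on both copies of $\Sigma$, and set
\[
\lambda=\max_{\partial P}|H_P|.
\]
Suppose a complete or shielded fill-in has $H>\lambda$ on $\Sigma$. Lemma~\ref{potential} gives a compact $N$ with a potential vanishing near $\Sigma$, and still $H>\lambda$ on $\Sigma$. Then $N\sqcup N$ and $P$ violate Proposition~\ref{nocap}.
\end{proof}

For Theorem~\ref{BY}, let $\Sigma_0\subset\mathbb R^n$ be a closed strictly convex hypersurface. Write the Euclidean metric outside it as $dr^2+\gamma_r$, and let $H_0$ be the Euclidean mean curvature of the parallel hypersurfaces $\Sigma_r$.

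\begin{thm}[Shi--Tam {\cite[Theorem 2.1 and Lemma 4.2]{ST}}]\label{qs}
Every smooth positive function on $\Sigma_0$ extends to a smooth positive function $u$ on $\Sigma_0\times[0,\infty)$ with the following properties:
\begin{itemize}
\item the metric $u^2dr^2+\gamma_r$ is scalar-flat, and $\Sigma_r$ has mean curvature $H_0/u$ in it;
\item $u=1+m_0r^{2-n}+O(r^{1-n})$ for a constant $m_0$;
\item $\int_{\Sigma_r}H_0(1-u^{-1})$ is nonincreasing in $r$, with limit $(n-1)\omega_{n-1}m_0$.
\end{itemize}
\end{thm}

\begin{prop}\label{BYcompact}
Let $N^n$ be a compact NNSC manifold with a potential $h$, and assume that $3\le n\le7$ or that $N$ is spin. Suppose $h$ vanishes near a component $\Sigma_0$ of $\partial N$ that embeds isometrically in $\mathbb R^n$ as a strictly convex hypersurface. Then $\int_{\Sigma_0}H\le\int_{\Sigma_0}H_0$.
\end{prop}

\begin{proof}
We may assume $N$ is connected. If the inequality fails, choose $\theta\in(0,1)$ with $\theta\int H>\int H_0$, and apply Theorem~\ref{qs} with $u=H_0/(\theta H)$ on $\Sigma_0$. The monotone integral is negative at $r=0$, so $m_0<0$. Hence $u<1$ at every point of $\Sigma_r$ for some large $r$. The scalar-flat collar $A=\Sigma_0\times[0,r]$ then has outward mean curvature $-\theta H$ on $\Sigma_0$, and $H_0/u>H_0$ on $\Sigma_r$. Let $K$ be the Euclidean convex body bounded by $\Sigma_r$.

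If $n\le7$, place $K$ inside a ball in a large flat torus. The boundary of $T^n\setminus\Int K$ has outward mean curvature $-H_0$, so Lemma~\ref{corner} joins it to $A$. The result is an NNSC manifold $P$ with boundary $\Sigma_0$ and $H_N+H_P=(1-\theta)H>0$. This contradicts Proposition~\ref{nocap}.

If $N$ is spin, take a closed Euclidean ball $B$ with $K\subset\Int B$, and use $B\setminus\Int K$ instead of $T^n\setminus\Int K$. Two applications of Lemma~\ref{corner} give an NNSC manifold $M=N\cup A\cup(B\setminus\Int K)$, which is diffeomorphic to $N$ and flat near $\partial B$. Extended by zero, $h$ is a potential on $M$. In the smoothing collars $h=0$ and $R>0$, which contradicts Proposition~\ref{spin} below.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{BY}]
The inequality follows from Lemma~\ref{potential} and Proposition~\ref{BYcompact}, on letting the change in $H$ tend to zero in the complete case. Note that the components of $\Sigma$ other than $\Sigma_i$ are only required to have $H>0$ for this.

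Now suppose $m_{\mathrm{BY}}(\Sigma_i)=0$. In the complete case let $W=\Omega$. In the shielded case let $W$ be the component of $\overline U_0$ containing $\Sigma_i$, with its potential $h$. We claim that $W$ is Ricci-flat.

If it is not, choose cutoff functions $\zeta,\zeta_1\ge0$ with compact support in $\Int W$ such that $\zeta\Ric\not\equiv0$ and $\zeta_1=1$ on $\spt\zeta$. For small $t>0$, let $g_t=g-t\zeta\Ric$ have scalar curvature $R_t$, and set
\[
f=R_t-R-t^{3/2}\zeta_1 .
\]
Then $f$ is supported in $\spt\zeta_1$ and is $O(t)$ in every $C^k$ norm. The linearization of scalar curvature gives
\[
\int_Wf\,d\mu_{g_t}=t\int_W\zeta|\Ric|^2\,d\mu_g+O(t^{3/2})>0 .
\]

Consider the functions $w\in H^1_{\mathrm{loc}}(W)$ with $\nabla w\in L^2$ and $w=0$ on $\Sigma_i$. By the Poincar\'e inequality they form a Hilbert space, whose norm $\|\nabla w\|_{L^2}$ controls the $H^1$ norm on each compact set. Let $v$ be the unique minimizer in this space of $\int_W(\frac a2|\nabla w|^2+fw)$, computed with $g_t$. Then $a\Delta_{g_t}v=f$, with the Neumann condition on $\partial W\setminus\Sigma_i$, and $\|\nabla v\|_{L^2}=O(t)$. By elliptic estimates, $v=O(t)$ in $C^2$ on compact sets. Truncating $v$ at $\pm\max_{\spt\zeta_1}|v|$ does not increase the functional, so $\sup_W|v|=O(t)$ as well. Testing the equation with a function that is $0$ on $\Sigma_i$ and $1$ outside a thin collar of $\Sigma_i$ gives
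\[
a\int_{\Sigma_i}\partial_\nu v=\int_Wf\,d\mu_{g_t}>0 .
\]

Let $g'=(1+v)^{\frac4{n-2}}g_t$. For small $t$,
\[
-a\Delta_{g_t}v+R_t(1+v)=R(1+v)+(R_t-R)v+t^{3/2}\zeta_1\ge0,
\]
because $(R_t-R)v$ is $O(t^2)$ and is supported where $\zeta_1=1$. So by \eqref{conf}, $g'$ is NNSC, it induces $\gamma$ on $\Sigma_i$, and
\[
\int_{\Sigma_i}H_{g'}>\int_{\Sigma_i}H=\int_{\Sigma_i}H_0 .
\]
In the complete case $g'$ is complete with $H_{g'}>0$ on $\Sigma$, contrary to the first paragraph. In the shielded case $h$ is a potential for $g'$, contrary to Proposition~\ref{BYcompact}. This proves the claim.

In the shielded case $W$ meets $\partial U_0$, since $\Omega$ is connected. It therefore meets $\partial U_1$, where $R\ge\kappa$, and the claim rules this out. So $\Omega$ is complete and Ricci-flat. Finally, the Riccati comparison shows that every normal geodesic from $\Sigma$ has a focal point within distance $(n-1)/\min_\Sigma H$ (cf.~\cite{Kas}). Every point of $\Omega$ thus lies within this distance of $\Sigma$, and $\Omega$ is compact.
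\end{proof}

\appendix

\section{The spin case}

The following is needed only for Theorem~\ref{BY} in dimensions $n\ge8$.

\begin{prop}\label{spin}
Let $M$ be a compact connected spin NNSC manifold with a potential $h$. Suppose some component $Y$ of $\partial M$ has a flat, simply connected neighborhood on which $h=0$. Then $R+h^2-2|\nabla h|\equiv0$.
\end{prop}

\begin{proof}
On the sum of two copies of the spinor bundle, define Clifford multiplication by $c(X)(\psi_1,\psi_2)=(X\cdot\psi_1,-X\cdot\psi_2)$, and let $\sigma(\psi_1,\psi_2)=(\psi_2,\psi_1)$. Then $\sigma$ is a parallel self-adjoint involution that anticommutes with $c$. Let $D$ be the Dirac operator of this bundle, and set $L=D+\frac h2\sigma$. Along $\partial M$, with $e_j$ an orthonormal tangent frame, define
\[
\chi=\sigma c(\nu),\qquad \mathcal D=\sum_{j=1}^{n-1}c(\nu)c(e_j)\nabla_{e_j}.
\]
The operator $\mathcal D$ is formally self-adjoint. The map $\chi$ is a self-adjoint involution that anticommutes with $c(\nu)$ and commutes with each $c(e_j)$. Since $\sum_jc(e_j)c(\nabla_{e_j}\nu)=-H$, we have
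\begin{equation}\label{anti}
\mathcal D\chi+\chi\mathcal D=-H\chi .
\end{equation}
Thus $\chi$ anticommutes with the boundary Dirac operator $\mathcal D+\frac H2$. It follows that $\chi\xi=\xi$ is a self-adjoint elliptic local boundary condition for $L$ \cite[Example 7.26]{BB}. That is, $L$ with this condition is self-adjoint and Fredholm, and solutions with smooth data are smooth.

For smooth $\psi$, the Lichnerowicz formula and Green's formula give
\begin{align*}
\int_M|L\psi|^2={}&\int_M\left(|\nabla\psi|^2+\tfrac14(R+h^2)|\psi|^2+\tfrac12\langle c(\nabla h)\sigma\psi,\psi\rangle\right)\\
&+\int_{\partial M}\left(\tfrac h2\langle\chi\psi,\psi\rangle-\langle\mathcal D\psi,\psi\rangle\right).
\end{align*}
Let $\psi=\phi+\xi$, where $\chi\xi=\xi$ on $\partial M$, and where $\phi$ is parallel near $Y$ and zero near $\partial M\setminus Y$. Then $\mathcal D\phi=0$, so self-adjointness and \eqref{anti} yield
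\[
\int_{\partial M}\langle\mathcal D\psi,\psi\rangle=\int_{\partial M}\langle\mathcal D\xi,\xi\rangle=-\frac12\int_{\partial M}H|\xi|^2 .
\]
Since $h\phi=0$ on $\partial M$, we conclude that
\begin{equation}\label{witten}
\int_M|L\psi|^2\ge\int_M\left(|\nabla\psi|^2+\tfrac14\bigl(R+h^2-2|\nabla h|\bigr)|\psi|^2\right)+\frac12\int_{\partial M}(H+h)|\xi|^2 .
\end{equation}

Taking $\phi=0$, we see that any $\xi$ in the kernel of the boundary value problem is parallel and vanishes on $\partial M$, hence is zero. So $L$ is invertible. The hypothesis on $Y$ provides a $\phi$ as above that is nonzero on $Y$. Solve $L\xi=-L\phi$ with $\chi\xi=\xi$ on $\partial M$. By \eqref{witten}, $\psi$ is parallel and equals $\phi$ on $Y$, so it vanishes nowhere. Then \eqref{witten} forces $R+h^2-2|\nabla h|\equiv0$.
\end{proof}

\begin{thebibliography}{SWW22}

\bibitem[BB12]{BB}
C.~B\"ar and W.~Ballmann.
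Boundary value problems for elliptic differential operators of first order.
\emph{Surv. Differ. Geom.}, 17:1--78, 2012.

\bibitem[BH23]{BH}
C.~B\"ar and B.~Hanke.
Boundary conditions for scalar curvature.
In \emph{Perspectives in Scalar Curvature}, vol.~2. World Scientific, 2023.

\bibitem[BMN11]{BMN}
S.~Brendle, F.~C. Marques, and A.~Neves.
Deformations of the hemisphere that increase scalar curvature.
\emph{Invent. Math.}, 185:175--197, 2011.

\bibitem[Che26]{Chen}
S.~Chen.
Uniformly positive scalar curvature on manifold interiors.
arXiv:2610.07608, 2026.

\bibitem[Cho26]{Chow}
T.-K.~A. Chow.
Total mean curvature and rigidity for complete spin initial data sets.
arXiv:2612.19023, 2026.

\bibitem[CL24]{CL}
O.~Chodosh and C.~Li.
Generalized soap bubbles and the topology of manifolds with positive scalar curvature.
\emph{Ann. of Math.}, 199:707--740, 2024.

\bibitem[CZ24]{CZ}
S.~Cecchini and R.~Zeidler.
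Scalar and mean curvature comparison via the Dirac operator.
\emph{Geom. Topol.}, 28, 2024. arXiv:2103.06833.

\bibitem[EMW12]{EMW}
M.~Eichmair, P.~Miao, and X.~Wang.
Extension of a theorem of Shi and Tam.
\emph{Calc. Var. PDE}, 43:45--56, 2012.

\bibitem[GL80]{GL}
M.~Gromov and H.~B. Lawson.
Spin and scalar curvature in the presence of a fundamental group.~I.
\emph{Ann. of Math.}, 111:209--230, 1980.

\bibitem[Gro23]{Gro}
M.~Gromov.
Four lectures on scalar curvature.
In \emph{Perspectives in Scalar Curvature}, vol.~1. World Scientific, 2023.

\bibitem[HM14]{HM}
O.~Hijazi and S.~Montiel.
A holographic principle for the existence of parallel spinor fields and an inequality of Shi--Tam type.
\emph{Asian J. Math.}, 18, 2014. arXiv:1502.04859.

\bibitem[Kas83]{Kas}
A.~Kasue.
Ricci curvature, geodesics and some geometric properties of Riemannian manifolds with boundary.
\emph{J. Math. Soc. Japan}, 35:117--131, 1983.

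\bibitem[LLU22a]{LLUd}
D.~A. Lee, M.~Lesourd, and R.~Unger.
Density and positive mass theorems for incomplete manifolds.
arXiv:2201.01328, 2022.

\bibitem[LLU22b]{LLU}
D.~A. Lee, M.~Lesourd, and R.~Unger.
Noncompact fill-ins of Bartnik data.
arXiv:2211.06280, 2022.

\bibitem[Loh99]{Loh}
J.~Lohkamp.
Scalar curvature and hammocks.
\emph{Math. Ann.}, 313:385--407, 1999.

\bibitem[LUY24]{LUY}
M.~Lesourd, R.~Unger, and S.-T. Yau.
The positive mass theorem with arbitrary ends.
\emph{J. Differential Geom.}, 128, 2024.

\bibitem[Mia02]{Miao02}
P.~Miao.
Positive mass theorem on manifolds admitting corners along a hypersurface.
\emph{Adv. Theor. Math. Phys.}, 6:1163--1182, 2002.

\bibitem[Mia21]{Miao21}
P.~Miao.
Nonexistence of NNSC fill-ins with large mean curvature.
\emph{Proc. Amer. Math. Soc.}, 149:2705--2709, 2021.

\bibitem[R\"ad23]{Rade}
D.~R\"ade.
Scalar and mean curvature comparison via $\mu$-bubbles.
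\emph{Calc. Var. PDE}, 62, 2023. arXiv:2104.10120.

\bibitem[ST02]{ST}
Y.~Shi and L.-F. Tam.
Positive mass theorem and the boundary behaviors of compact manifolds with nonnegative scalar curvature.
\emph{J. Differential Geom.}, 62:79--125, 2002.

\bibitem[SWW22]{SWW}
Y.~Shi, W.~Wang, and G.~Wei.
Total mean curvature of the boundary and nonnegative scalar curvature fill-ins.
\emph{J. Reine Angew. Math.}, 784:215--250, 2022.

\bibitem[SY79]{SY}
R.~Schoen and S.-T. Yau.
On the structure of manifolds with positive scalar curvature.
\emph{Manuscripta Math.}, 28:159--183, 1979.

\bibitem[WZ26]{WZ}
Wang and Zhu.
Preprint on positive scalar curvature with quadratic decay, 2026. Cited here through the account in \cite[Sections 1 and 2]{Chen}.

\end{thebibliography}

\end{document}
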